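# A short proof of the monodromy conjecture for non-degenerate surface singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bories and Veys proved the local $p$-adic monodromy conjecture for Newton non-degenerate polynomials in three variables. We give a short proof, including the part on monodromy eigenvalues that they take from Lemahieu and Van Proeyen. A double count in a triangulated triangle determines the shape of the facets that give no eigenvalue. A measure-preserving substitution in one variable then removes all these facets from the integral at once. We also obtain the motivic version, and the twisted version for characters of any conductor.

## 1. Introduction

Let $f\in\mathbb C[x,y,z]$ be nonzero with $f(0)=0$, and let $\Gamma=\operatorname{conv}(\operatorname{supp}f)+\mathbb R^3_{\ge0}$ be its Newton polyhedron. For a face $\tau$ of $\Gamma$, let $f_\tau$ be the sum of the terms of $f$ with exponents in $\tau$.

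We call $f$ *non-degenerate over $\mathbb C$* if, for every compact face $\tau$, the polynomial $f_\tau$ and its partial derivatives have no common zero in $(\mathbb C^\times)^3$. If $f$ has integer coefficients, it is *non-degenerate over $\mathbb F_p$* if the reductions of these polynomials have no common zero in $(\mathbb F_p^\times)^3$. In that case the coefficients of $f$ at the vertices of $\Gamma$ are $p$-adic units. The local Igusa zeta function is the meromorphic continuation of
$$Z(s)=\int_{(p\mathbb Z_p)^3}|f|^s\,dx\,dy\,dz\qquad(\operatorname{Re}s>0).$$

For $k\in\mathbb R^3_{\ge0}$ put $\nu(k)=k_1+k_2+k_3$ and $m(k)=\min_{\omega\in\Gamma}k\cdot\omega$. Let $\tau(k)$ be the face where the minimum is attained. For a facet $F$ with primitive inner normal $v_F$, put $\nu_F=\nu(v_F)$ and $N_F=m(v_F)$. If $N_F=0$, then $F$ lies in a coordinate plane and $v_F$ is a standard basis vector $e_i$.

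Fix a neighbourhood $U$ of $0$ in $\mathbb C^3$. Call $\beta\in\mathbb Q$ **good** if $e^{2\pi i\beta}$ is an eigenvalue of the monodromy on some cohomology group of the Milnor fibre of $f$ at some point of $f^{-1}(0)\cap U$. Otherwise call it **bad**. Integers are good, because of $H^0$. Also $\beta$ is good if and only if $-\beta$ is, because the monodromy is real. A facet with $N_F>0$ is called good or bad according as $\nu_F/N_F$ is. Put
$$Q(q,T)=(1-q^{-1}T)\prod_{F\text{ good}}\bigl(1-q^{-\nu_F}T^{N_F}\bigr).$$

**Theorem 1.** *Let $f\in\mathbb Z[x,y,z]$ be nonzero with $f(0)=0$, and non-degenerate over $\mathbb C$ and over $\mathbb F_p$. Then $Q(p,p^{-s})Z(s)$ is a polynomial in $p^{-s}$. In particular, if $s_0$ is a pole of $Z$, then $e^{2\pi i\operatorname{Re}s_0}$ is a monodromy eigenvalue of $f$ at some point of $f^{-1}(0)\cap U$.*

The last sentence is the main theorem of Bories and Veys [BV, Theorem 0.12], with the same hypotheses. The singularity need not be isolated or reduced, and $\Gamma$ need not be simplicial or meet the axes.

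### Previous work

Lemahieu and Van Proeyen [LVP] proved the analogue for the topological zeta function. They showed that a facet gives an eigenvalue unless it is a so-called $B_1$-facet, and that certain adjacent pairs of $B_1$-facets also give one. Denef had announced in 1984 that a lone $B_1$-simplex gives no pole (see [BV, Introduction]). To my knowledge there are three proofs of the $p$-adic or motivic statement.

* Bories and Veys [BV] quote the eigenvalue theorems of [LVP]. They show that the remaining residues vanish by computing sums over fundamental parallelepipeds, distinguishing seven cases.
* Quek [Q] also quotes [LVP]. He removes the remaining motivic candidate poles by constructing a desingularization by a toric stack and applying a motivic change of variables formula for it.
* Larson, Payne and Stapledon [LPS] treat simplicial Newton polyhedra in any dimension, and all Newton polyhedra in dimension three. They use Ehrhart theory, local $h$-polynomials, and a formal zeta function whose sets of candidate poles can be intersected.

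### What is new

The contribution is the proof, which occupies Sections 2–4 and covers both the eigenvalues and the poles. Apart from textbook facts, it uses only the classical formulas of Varchenko and A'Campo stated in Section 2. No result of [BV], [LVP], [Q] or [LPS] is used.

The main simplification is Lemma 5: on a suitable cone of valuations around the normal of a bad facet, $f$ can be replaced by a single monomial. No residue is computed, and multiple poles, non-real poles and unbounded facets need no separate calculation. The method also removes the hypothesis of [BV, Section 9] that the character be trivial on $1+p\mathbb Z_p$ (Theorem 7).

Several ideas are borrowed.

* $B_1$-facets and the use of nearby points on the axes come from [LVP]; see also [ELT].
* The count in Lemma 3 is an elementary three-variable form of the nonnegative formula of [LPS], which builds on [S].
* Cancellation along the base direction of a $B_1$-facet appears in [ELT] for the topological zeta function.
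* Deleting the bad rays from the normal fan, for all candidate poles simultaneously, is Quek's strategy [Q].

## 2. Counting eigenvalues

### Two classical formulas

Let $h$ be a nonzero complex polynomial in $n$ variables vanishing at $a$. Put $\zeta_{h,a}(t)=\prod_j\det(1-tM_j)^{(-1)^j}$, where $M_j$ is the monodromy on the $j$-th cohomology group of the Milnor fibre at $a$.

**A'Campo's formula** [A]. Let $\pi$ be an embedded resolution of $h^{-1}(0)$, with $\operatorname{div}(h\circ\pi)=\sum N_iE_i$ and $E_i^\circ=E_i\setminus\bigcup_{j\neq i}E_j$. Then
$$\zeta_{h,a}(t)=\prod_i(1-t^{N_i})^{\chi(E_i^\circ\cap\pi^{-1}(a))}.$$

**Varchenko's formula** [V, Theorem 4.1]. If $h(0)=0$ and $h$ is non-degenerate over $\mathbb C$, then
$$\zeta_{h,0}(t)=\prod_\tau\bigl(1-t^{N(\tau)}\bigr)^{(-1)^{\dim\tau}\operatorname{Vol}(\tau)}.$$
Here $\tau$ runs over the compact faces of the Newton polyhedron whose linear span is a coordinate subspace $\mathbb R^I$. The number $N(\tau)$ is the lattice distance in $\mathbb R^I$ from $0$ to the affine span of $\tau$. The volume is the normalized lattice volume, equal to $1$ for a point.

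We restate this formula as a count. Let $\rho$ be a lattice simplex of maximal dimension in such a face $\tau$. Its *box points* are the lattice points $\sum_Pc_PP$ with $0\le c_P<1$, where $P$ runs over the vertices of $\rho$. They represent the group $\mathbb Z^I/\sum_P\mathbb ZP$, which has order $N(\tau)\operatorname{Vol}(\rho)$. The *height* $\sum c_P$ maps this group onto $\frac1{N(\tau)}\mathbb Z/\mathbb Z$. So the number of box points of height $\equiv\beta \pmod{\mathbb Z}$ is $\operatorname{Vol}(\rho)$ if $N(\tau)\beta\in\mathbb Z$, and $0$ otherwise. Dividing each $\tau$ into such simplices gives
$$\operatorname{ord}_{t=e^{2\pi i\beta}}\zeta_{h,0}=\sum_\rho(-1)^{\dim\rho}\,\#\{\text{box points of $\rho$ of height}\equiv\beta\}.\tag{1}$$

### A triangulated triangle

From now on $f$ is non-degenerate over $\mathbb C$. We picture a cone in $\mathbb R^3_{\ge0}$ by its trace on the triangle $\Pi=\operatorname{conv}(e_1,e_2,e_3)$.

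For $N_F>0$ let $\psi_F(\omega)=v_F\cdot\omega/N_F$, and let $\psi=\min_F\psi_F$ on $\mathbb R^3_{\ge0}$. Then $\Gamma=\{\psi\ge1\}$. The region $\{\psi=\psi_F\}$ is the closed cone over $F$, which we call the *polygon of $F$*. These polygons tile $\Pi$ face to face.

The extremal rays of the polygon of $F$ are spanned by the vertices of $F$ and by those $e_j$ along which $F$ is unbounded. Call these vectors *finite* and *infinite vertices*, respectively. Thus $\psi=1$ at a finite vertex and $\psi=0$ at an infinite one.

Triangulate each polygon without new vertices. If it has exactly one infinite vertex, use the diagonals from that vertex. From here on, a *simplex* is a nonempty simplex of this triangulation of $\Pi$, identified with its set of vertices. It is *full* if it spans a coordinate subspace. The full simplices are the triangles, the boundary edges and the three corners of $\Pi$.

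For a simplex $\sigma$ put
$$\ell(\sigma)=\sum_{\rho\supseteq\sigma,\ \rho\text{ full}}(-1)^{\dim\rho}.$$
If $\sigma$ lies in exactly $n$ triangles, then
$$\ell(\sigma)=\begin{cases}
n&\text{if }\sigma\not\subset\partial\Pi,\\
0&\text{if $\sigma$ is a boundary edge},\\
n-2&\text{if $\sigma$ is a boundary vertex but not a corner (so $n\ge2$)},\\
n-1&\text{if $\sigma$ is a corner}.
\end{cases}\tag{2}$$
Hence $\ell(\sigma)\ge0$. Moreover, *if $\ell(\sigma)=0$, then every triangle containing $\sigma$ has a boundary edge containing $\sigma$.*

Fix a bad number $\beta$. Define the box points of a simplex $\rho$ as before, using all its vertices. Let $\mu(\rho)$ be the number of those at which $\psi\equiv\beta\pmod{\mathbb Z}$.

**Lemma 2.** *Let $J$ be a set of infinite vertices, possibly empty. Then $\sum(-1)^{\dim\rho}\mu(\rho)=0$, where $\rho$ runs over the full simplices whose set of infinite vertices is exactly $J$.*

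*Proof.* Suppose a polygon has two infinite vertices, say $e_1$ and $e_2$. On it $\psi=\omega_3/N$, where $z^N$ is the exact power of $z$ dividing $f$. At a general point of $\{z=0\}\cap U$, every $N$-th root of unity is an eigenvalue on $H^0$. Hence $N\beta\notin\mathbb Z$, and $\mu$ vanishes on all simplices of this polygon. This settles the case $|J|\ge2$, and lets us ignore the triangles of such polygons below.

Let $J=\emptyset$. The triangles in the sum subdivide the compact facets of $\Gamma$. The edges are the compact edges of $\Gamma$ in coordinate planes, and the corners are the vertices of $\Gamma$ on the axes. By (1), the sum is the order of $\zeta_{f,0}$ at $e^{2\pi i\beta}$. This is $0$ because $\beta$ is bad.

It remains to treat $|J|=1$, say $J=\{e_1\}$. Then $f$ vanishes on the $x$-axis. Put $f_c(y,z)=f(c,y,z)$. For all but finitely many $c\in\mathbb C$ the following three statements hold.

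(a) *The Newton polygon of $f_c$ is the projection of $\Gamma$ along $e_1$.* This is clear.

(b) *$\zeta_{f_c,0}=\zeta_{f,(c,0,0)}$.* Take an embedded resolution $\pi$ of $f$. By generic smoothness, $\{x\circ\pi=c\}$ is smooth and transverse to all intersections of the $E_i$. So it is an embedded resolution of $f_c$, with the same multiplicities and the same fibre over $(c,0,0)$. Apply A'Campo's formula.

(c) *$f_c$ is non-degenerate.* A compact edge of its Newton polygon is the projection of a facet $F$ with primitive normal $(0,a,b)$, where $a,b>0$. Write $f_F=y^iz^jh(x,u)$, with $u=y^bz^{-a}$, $h\in\mathbb C[x,u]$ and $h(x,0)\ne0$.

Suppose that $h(c,u)$ has a multiple root for infinitely many $c$. Then the discriminant of $h$ in $u$ vanishes identically. So $r^2\mid h$ for some $r\in\mathbb C[x,u]$ with $\deg_ur>0$ and $r(x,0)\neq0$. Give $x$ weight $1$, and give $u$ a rational weight for which the lowest-weight part $r_0$ of $r$ is not a monomial. The lowest-weight part of $h$ is divisible by $r_0^2$, so it has a singular zero in the torus. But this part is $y^{-i}z^{-j}f_\tau$ for a face $\tau$ of $F$, and $\tau$ is compact because $x$ has positive weight. This contradicts the non-degeneracy of $f$, and proves (c).

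Now delete $e_1$ from each simplex in the sum and project along $e_1$. The triangles become segments subdividing the compact edges of the Newton polygon of $f_c$. The boundary edges become its vertices on the axes. The corner $\{e_1\}$ has $\mu=0$, since $\beta\notin\mathbb Z$. Projection is bijective on box points and carries $\psi$ to the height, because $\psi(e_1)=0$.

By (1) and (a)–(c), the sum is minus the order of $\zeta_{f,(c,0,0)}$ at $e^{2\pi i\beta}$. Choosing $(c,0,0)\in U$ shows that it is $0$. ∎

**Lemma 3.** *Let $\sigma$ be a simplex, and let $\sum_{P\in\sigma}c_PP$ be a lattice point with $c_P\notin\mathbb Z$ for every finite $P\in\sigma$. If $\beta=\sum_{P\text{ finite}}c_P$ is bad, then $\ell(\sigma)=0$.*

*Proof.* Let $J$ be the set of infinite vertices of $\sigma$. Sum Lemma 2 over all sets of infinite vertices containing $J$, and exchange the order of summation:
$$0=\sum_{\rho\supseteq J,\ \rho\text{ full}}(-1)^{\dim\rho}\mu(\rho)=\sum_g\ell(\sigma_g\cup J).$$
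Here $g$ runs over the distinct box points counted in the middle sum, and $\sigma_g$ is the set of vertices that occur in $g$ with nonzero coefficient. Every term on the right is nonnegative, hence zero. The point $g=\sum(c_P-\lfloor c_P\rfloor)P$ occurs, and for it $\sigma_g\cup J=\sigma$. ∎

## 3. The shape of the bad facets

**Proposition 4.** *The polygon of every bad facet is a triangle $ABV$ such that $V$ is finite and, for some $i$,*
$$A_i=B_i=0,\qquad V_i=1.$$
*The apex $V$ and the direction $i$ can be chosen so that any two bad facets with a common edge have the same apex and the same direction.*

We call $AB$ the *base*.

*Proof.* Call a triangle of the triangulation bad if it lies in the polygon of a bad facet $F$. With $\mathbf 1=(1,1,1)$, the number $\psi_F(\mathbf 1)=\nu_F/N_F$ is then bad.

*Step 1: every bad triangle $S$ has an apex and a base.* Write $\mathbf 1=\sum_{P\in S}c_PP$. Let $\sigma$ consist of the vertices of $S$ that are infinite or have $c_P\notin\mathbb Z$. It is nonempty because $\psi_F(\mathbf 1)\notin\mathbb Z$. Lemma 3, applied to $\sum_{P\in\sigma}c_PP$, gives $\ell(\sigma)=0$.

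So $\sigma$ lies in a boundary edge of $S$, contained in some plane $\omega_i=0$. The third vertex $V$ is not in $\sigma$, so it is finite and $c_V\in\mathbb Z$. Comparing $i$-th coordinates gives $1=c_VV_i$. Hence $V_i=1$.

Choose an apex and a base for each bad triangle. An edge shared by two bad triangles is not a base, so it contains the apex of each.

*Step 2: adjacent bad triangles can be given the same apex.* Suppose that adjacent bad triangles $S=AVV'$ and $S'=A'VV'$ have different apexes $V$ and $V'$, respectively. Each apex lies in the base of the other triangle. After permuting coordinates we therefore have
$$V=(a,0,1),\quad V'=(b,1,0),\quad A=A_2V'+ce_1,\quad A'=A'_3V+c'e_1.$$
Since $A$ and $A'$ lie on opposite sides of $VV'$, we have $cc'<0$. By symmetry assume $c>0$.

If $A_2\ge1$, then $A\in V'+\mathbb R^3_{\ge0}$ would be a point of $\Gamma$ that is not a vertex of $\Gamma$, which is impossible. So $A$ lies on the first axis, and $VV'$ is the only interior edge of $S$. Give $S$ the base $AV$ and the apex $V'$ instead. This removes one disagreement and creates none. Repeat until none is left.

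*Step 3: they then have the same direction.* Let $VA$ be the common edge and $V$ the common apex. Suppose the directions differ, say they are $2$ and $3$. Then $V=(a,1,1)$, the vertex $A$ is the corner on the first axis, and $\mathbf 1-V=cA$ for some $c$.

The number $c\,\psi(A)=\psi_F(\mathbf 1)-1$ is bad. So $A$ is finite and $c$ is bad, and Lemma 3 gives $\ell(A)=0$. But the corner $A$ lies in at least two triangles, contradicting (2).

*Step 4: each bad polygon is a single triangle.* By Step 3, the bases of two adjacent bad triangles give three distinct vertices on one side of $\Pi$. These cannot all be vertices of one convex polygon. So adjacent bad triangles lie in different polygons. ∎

The vertices $A$ and $B$ cannot both be infinite, since then $\psi_F=\omega_i$ and $\psi_F(\mathbf 1)=1$. So a bad facet has exactly three edges, bounded or not. They are its base, in the plane $\omega_i=0$, and two *lateral* edges through $V$.

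## 4. The integral

For a vertex $P$ of $\Gamma$, let $\Delta_P=\{k\in\mathbb R^3_{\ge0}:k\cdot P=m(k)\}$ be its normal cone. For $C\subset\mathbb R^3_{>0}$, write $\int_C$ for the integral over the points with $(\operatorname{ord}x,\operatorname{ord}y,\operatorname{ord}z)\in C$. The interior of a cone $D$ is denoted $D^\circ$.

**Lemma 5.** *Let $f$ be as in Theorem 1, and let $V=(a,b,1)$ be a vertex of $\Gamma$. Let $K\subseteq\Delta_V$ be a three-dimensional convex polyhedral cone, and put $D=K+\mathbb R_{\ge0}e_3$. Then*
$$\int_{D^\circ}|f|^s=\int_{D^\circ}|x^ay^bz|^s.$$

*Proof.* Fix $x$ and $y$, of orders $k_1$ and $k_2$. We compare the integrals over $z$. We have $D^\circ=K^\circ+\mathbb R_{\ge0}e_3$. So if the vertical line over $(k_1,k_2)$ meets $D^\circ$, it does so in an open half-line whose initial part lies in $K^\circ$. Then $z$ ranges over a punctured ball $p^r\mathbb Z_p\setminus\{0\}$, and there is a real number $\kappa$ with
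$$r-1<\kappa<r,\qquad(k_1,k_2,\kappa)\in K^\circ.$$
This weight attains its minimum on $\Gamma$ only at $V$. Write $f(x,y,z)=\sum c_jz^j$ and $M=ak_1+bk_2$. Since the coefficient of $f$ at $V$ is a unit,
$$\operatorname{ord}c_1=M,\qquad\operatorname{ord}c_j+j\kappa>M+\kappa\quad(j\ne1).$$
Orders are integers, so $\operatorname{ord}c_0\ge M+r$. Since $r>\kappa$, we also get $\operatorname{ord}c_j+jr>M+r$ for $j\ge2$. Therefore
$$\varphi(u)=\frac{f(x,y,p^ru)}{c_1p^r}$$
lies in $\mathbb Z_p[u]$ and is congruent to $u+\varphi(0)$ modulo $p$. Such a polynomial permutes each $\mathbb Z/p^n\mathbb Z$, so it preserves Haar measure on $\mathbb Z_p$. Hence $f(x,y,z)$ and $c_1z$ have the same distribution for $z\in p^r\mathbb Z_p$. Finally, $|c_1|=|x^ay^b|$. ∎

We now enclose the normals of the bad facets in such cones $D$. This step does not involve $p$.

**Lemma 6.** *The open orthant $\mathbb R^3_{>0}$ is a finite disjoint union of relatively open rational polyhedral cones of the following two types.*

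* **(I)** *Cones on which $\tau(k)$ is constant, and whose extremal rays are normals of facets that are not bad.*
* **(II)** *Cones $D^\circ$ with $D=K+\mathbb R_{\ge0}e_i$, where $K\subseteq\Delta_V$ is a three-dimensional convex polyhedral cone and $V_i=1$. Here $D$ is spanned by $e_i$ and the normals of two facets through $V$ that are not bad.*

*Proof.* The cones $\Delta_P$ give a second face-to-face tiling of $\Pi$ by convex polygons. Its vertices, which we call *nodes*, are the facet normals. Its sides correspond to the edges of $\Gamma$. Call a node bad if its facet is bad. A *chain* is a connected component of the graph formed by the bad nodes and the sides joining them.

Fix a chain. By Proposition 4 its facets have a common apex $V$ and a common direction, say $3$. Each node $v$ of the chain has exactly three neighbours. The base gives the neighbour $e_3$, which is not bad. The lateral edges give the two neighbours of $v$ on the boundary of $\Delta_V$.

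The third coordinate of $v$ is positive, because its facet is bounded in direction $3$. Also $V$ is the highest vertex of that facet. Hence
$$v-\varepsilon e_3\in\Delta_V\quad\text{for small }\varepsilon>0.\tag{3}$$
In particular, a node of $\Delta_V$ that minimizes $k_3/\nu(k)$ is not in the chain. So the chain is a run $v_1,\dots,v_r$ of consecutive nodes of $\Delta_V$, flanked by nodes $v_0$ and $v_{r+1}$ that are not bad. Put
$$K=\operatorname{cone}(v_0,\dots,v_{r+1}),\qquad D=K+\mathbb R_{\ge0}e_3.$$
Near each of $v_1,\dots,v_r$ the cone $K$ coincides with $\Delta_V$. By (3), none of these nodes is extremal in $D$. Thus $D$ is the triangle $v_0v_{r+1}e_3$, and $D^\circ$ is of type (II).

The convex polygon $K$ stands on the side $v_0v_{r+1}$ of $D$. The rest of $D$ is tiled by the triangles $D_j=v_jv_{j+1}e_3$, for $0\le j\le r$. Each side $v_jv_{j+1}$ corresponds to a lateral edge.

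* If this edge is a half-line $V+\mathbb R_{\ge0}e_l$, then $l\ne3$, and $D_j$ is degenerate, being contained in $\{k_l=0\}$.
* If it is a segment $VA$, then $A_3=0$ and $D_j\subseteq\Delta_A$. Each bad node of $D_j$ has the other two nodes of $D_j$ as its neighbours in $\Delta_A$.

Define a *cap* of a polygon $\Delta_P$ to be the convex hull of a maximal run of bad nodes together with the nodes flanking it. Distinct caps have disjoint interiors, and cutting all of them off refines the tiling without creating nodes. By the description above, the tiles of the refinement that contain a node of our chain are exactly the caps $K$ and the non-degenerate $D_j$. Their union is $D$.

It follows that the sets $D^\circ$ of different chains are disjoint, and that each is a union of open cells of the refinement. Moreover, $D$ is a neighbourhood in $\Pi$ of every node of its chain. So an open cell in the interior of $\Pi$ that has a bad node as a vertex lies in some $D^\circ$. The remaining open cells in the interior of $\Pi$ are therefore of type (I). ∎

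**Proof of Theorem 1.** Put $q=p$ and $T=p^{-s}$. We use two standard computations (compare [DH]).

First, let $k\in\mathbb Z^3_{>0}$ and $\tau=\tau(k)$. Write
$$f(p^{k_1}u_1,p^{k_2}u_2,p^{k_3}u_3)=p^{m(k)}g_k(u),$$
so that $g_k\equiv f_\tau\pmod p$. Let $n_\tau$ be the number of zeros of $f_\tau$ in $(\mathbb F_p^\times)^3$. On the residue class of each such zero, the values of $g_k$ are uniformly distributed in $p\mathbb Z_p$, by non-degeneracy and Hensel's lemma. On the other residue classes of $(\mathbb Z_p^\times)^3$, the values are units. Hence
$$\int_{\{k\}}|f|^s=L_\tau\,q^{-\nu(k)}T^{m(k)},\qquad L_\tau=(1-q^{-1})^3-q^{-3}n_\tau\frac{1-T}{1-q^{-1}T}.\tag{4}$$

Second, let $C\subset\mathbb R^3_{>0}$ be a relatively open rational polyhedral cone with primitive extremal vectors $w_j$, and let $P\in\mathbb Z^3_{\ge0}$. Triangulating $C$ without new rays and summing geometric series shows that
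$$\prod_j\bigl(1-q^{-\nu(w_j)}T^{w_j\cdot P}\bigr)\sum_{k\in C\cap\mathbb Z^3}q^{-\nu(k)}T^{k\cdot P}\ \in\ \mathbb Z[q^{-1},T].\tag{5}$$

Now split $Z(s)$ according to Lemma 6, ignoring the null set $xyz=0$. A cone of type (I) contributes $L_\tau$ times the sum in (5), with $P$ a vertex of $\tau$. By Lemma 5, a cone of type (II) contributes $(1-q^{-1})^3$ times that sum, with $P=V$.

In both cases each extremal vector $v_F$ with $P\in F$ gives the denominator $1-q^{-\nu_F}T^{N_F}$, where $F$ is not bad. This is either a factor of $Q$ or the nonzero constant $1-q^{-1}$. The only other denominator is $1-q^{-1}T$, which comes from $L_\tau$ in type (I) and from $e_i$ in type (II). So $Q$ times each contribution is a polynomial in $T$.

Consequently the real part of any pole is $-1$ or $-\nu_F/N_F$ with $F$ good. All these numbers are good. ∎

## 5. Characters and the motivic zeta function

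For a character $\chi$ of $\mathbb Z_p^\times$ with finite image, put
$$Z(s,\chi)=\int_{(p\mathbb Z_p)^3}\chi(\operatorname{ac}f)\,|f|^s,\qquad\operatorname{ac}w=p^{-\operatorname{ord}w}w.$$
Let $\mathcal M=K_0(\mathrm{Var}_{\mathbb C})[\mathbb L^{-1}]$, and let $\operatorname{vol}$ be the motivic measure of cylinders, normalized by $\operatorname{vol}(\mathbb C[[t]]^3)=1$. The local (naive) motivic zeta function is
$$Z^{\rm mot}(T)=\sum_{l\ge1}\operatorname{vol}\{\gamma\in(t\mathbb C[[t]])^3:\operatorname{ord}_tf(\gamma)=l\}\,T^l\in\mathcal M[[T]].$$

**Theorem 7.**

(a) *Under the hypotheses of Theorem 1, $Q(p,p^{-s})Z(s,\chi)$ is a polynomial in $p^{-s}$ for every $\chi$.*

(b) *If $f\in\mathbb C[x,y,z]$ is nonzero, vanishes at $0$ and is non-degenerate over $\mathbb C$, then $Q(\mathbb L,T)Z^{\rm mot}(T)\in\mathcal M[T]$.*

Part (b) gives the motivic theorem [BV, Theorem 10.3].

*Proof of (a).* We may assume that $\chi$ is nontrivial. Choose $c\geq1$ such that $\chi$ is trivial on $1+p^c\mathbb Z_p$. The integral of $\chi(\operatorname{ac}w)|w|^s$ over any ball centred at $0$ vanishes. So by the proof of Lemma 5, cones of type (II) contribute $0$.

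For the same reason, the residue classes on which $g_k\equiv0\pmod p$ contribute $0$ to the analogue of (4). Thus $L_\tau$ is replaced by a constant $L(k)$ that depends only on $g_k$ modulo $p^c$.

After triangulation, the lattice points of a cone of type (I) form finitely many disjoint sets $\{k_0+\sum n_jw_j:n_j\in\mathbb Z_{\ge0}\}$, where the $w_j$ are linearly independent extremal vectors. On such a set, the exponents $k\cdot\omega-m(k)$ of $p$ in $g_k$ are affine functions of the $n_j$ with nonnegative integer coefficients. Hence $L(k)$ depends only on the numbers $\min(n_j,c)$. Summation gives the same denominators as in (5). ∎

*Proof of (b).* To avoid dividing by $\mathbb L-1$ in $\mathcal M$, we pass to indeterminates, as is also done in [BV] and [LPS].

Suppose the compact face $\tau$ lies in exactly $d_\tau$ coordinate planes, so that $f_\tau$ involves $3-d_\tau$ variables. Let $\Lambda$ be the polynomial ring over $\mathbb Z[q^{\pm1}]$ with one variable $Y_\tau$ for each compact face. Map $\Lambda$ to $\mathcal M$ by sending $q$ to $\mathbb L$, and $Y_\tau$ to the class of $\{f_\tau=0\}$ in $(\mathbb C^\times)^{3-d_\tau}$. Put
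$$n_\tau=\begin{cases}
0&\text{if $\tau$ is a vertex},\\
(q-1)^2&\text{if $\tau$ is a lateral edge of a bad facet},\\
(q-1)^2-Y_{\tau'}&\text{if $\tau$ is a bad facet with base }\tau',\\
(q-1)^{d_\tau}Y_\tau&\text{otherwise.}
\end{cases}$$
Then $n_\tau$ is divisible by $(q-1)^{d_\tau}$, and it maps to the class of $\{f_\tau=0\}$ in $(\mathbb C^\times)^3$. In the two middle cases, one sees this by solving $f_\tau=0$ for the variable in the chosen direction, in which it is linear.

Define $L_\tau$ by (4), and put
$$\widetilde Z=\sum_{k\in\mathbb Z^3_{>0}}L_{\tau(k)}\,q^{-\nu(k)}T^{m(k)}.$$
This is a power series in $T$ whose coefficients are Laurent series in $q^{-1}$.

*Claim 1: $\widetilde Z$ lies in $\Lambda[[T]]$ and maps to $Z^{\rm mot}$.* Consider the coefficient of $T^l$. Group the vectors $k$ according to $\bar k=(\min(k_i,l+1))_i$, and group the arcs in the same way by their orders. Groups with $m(\bar k)>l$ contribute nothing on either side.

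Suppose $m(\bar k)\le l$. Put $I=\{i:\bar k_i=l+1\}$ and $\tau=\tau(\bar k)$. Then $\tau\subset\{\omega_i=0\}$ for all $i\in I$, so $\tau(k)$ and $m(k)$ are constant on the group. The sum over the group is
$$(1-q^{-1})^{-|I|}L_\tau\,q^{-\nu(\bar k)}T^{m(\bar k)}.$$
It lies in $\Lambda[[T]]$ because $|I|\le d_\tau$. The corresponding arcs are given by $\gamma_i=t^{\bar k_i}u_i$, where $u_i\in\mathbb C[[t]]$ is arbitrary for $i\in I$ and a unit otherwise. We have $t^{-m(\bar k)}f(\gamma)\equiv f_\tau(u)\pmod t$. Hensel's lemma, used as in (4), shows that these arcs contribute the image of the same expression.

*Claim 2: on a cone of type (II), the terms of $\widetilde Z$ have the same sum as the terms $(1-q^{-1})^3q^{-\nu(k)}T^{k\cdot V}$.* Use the notation of the proof of Lemma 6, with direction $3$. A vertical lattice line that meets $D^\circ$ leaves $K$ at a point $k$ of the path $v_0v_1\cdots v_{r+1}$ other than its ends. So $\tau=\tau(k)$ is a compact lateral edge or a compact bad facet with apex $V$.

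On the part of this line in $D^\circ$, the face is $V$ below $k$ and $\tau'=\tau\cap\{\omega_3=0\}$ above $k$. Below $k$ the two families of terms agree. Since $k\cdot V=k\cdot A$ for a vertex $A$ of $\tau'$, the coordinate $k_3$ is an integer.

A base lies in only one facet with $N_F>0$, so it is never a lateral edge. Our definitions therefore give $n_\tau+n_{\tau'}/(q-1)=(q-1)^2$, and hence
$$L_\tau+\frac{L_{\tau'}}{q-1}=\frac{(1-q^{-1})^3}{1-q^{-1}T}.$$
After multiplication by $q^{-\nu(k)}T^{k\cdot V}$, this says that the two sums over $k+\mathbb Z_{\ge0}e_3$ agree. Claim 2 follows.

By Claim 2, Lemma 6 and (5), the series $Q(q,T)\widetilde Z$ is a polynomial in $T$, exactly as in the proof of Theorem 1. By Claim 1 its coefficients lie in $\Lambda$, and its image is $Q(\mathbb L,T)Z^{\rm mot}(T)$. ∎
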